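\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title[Convolution sums and simple central zeros]{Convolution sums and simple central zeros\\ in a single weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We evaluate the second moment of the $L$-functions of level one Hecke eigenforms of a single weight $k$, amplified or mollified by an arbitrary Dirichlet polynomial of length $k^{1/3-\eps}$. The previous range, due to Balkanova and Frolenkov, was $k^{1/4-\eps}$. The gain comes from cancellation in the divisor convolution sums that make up the error term. We deduce that in every large weight with root number $-1$ at least $37/64-o(1)$ of the eigenforms have a simple central zero, and that any three fixed quadratic twists with root number $-1$ have simple central zeros simultaneously for a positive proportion of the eigenforms.
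\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the order of vanishing at $s=1/2$ of the $L$-functions attached to the set $H_k$ of normalized Hecke eigenforms of weight $k$ for $\Gamma=\SL_2(\Z)$, with no average over $k$. Here is a sample of what we prove. For every sufficiently large $k\equiv2\pmod 4$, more than $57\%$ of the functions $L(s,f)$, $f\in H_k$, have a simple zero at $s=1/2$, and
\begin{equation}\label{eq:example}
L'(\tfrac12,f)\;L'\big(\tfrac12,f\otimes(\tfrac{5}{\cdot})\big)\;L'\big(\tfrac12,f\otimes(\tfrac{8}{\cdot})\big)\ne0
\end{equation}
for at least $|H_k|/1400$ of the forms. As far as we know, no positive proportion was available for \eqref{eq:example} in a single weight.

Statements of this kind rest on mollified moments. A mollifier of length $k^{\Delta}$ leads to the proportion
\begin{equation}\label{eq:KMV}
1-(1+\Delta)^{-3}
\end{equation}
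of simple zeros, as Kowalski, Michel and VanderKam \cite{KMV} found in the analogous problem for large level. If one also averages over $k$, any $\Delta<1$ is allowed \cite{IS}. A single weight is harder, since the family has about $k$ members while the conductor is $k^2$. The error term in the second moment twisted by $\lambda_f(l)$ is then essentially the convolution sum
\begin{equation}\label{eq:conv}
\frac1{\sqrt k}\sum_{m+n=l}\frac{\tau(m)\tau(n)}{(mn)^{1/4}}\,e^{\pm i(k-1)\arctan\sqrt{m/n}},
\end{equation}
where $\tau$ is the divisor function. Estimating it term by term gives $O(l^{1/2}k^{-1/2+\eps})$ and permits $\Delta<1/4$, see \cite{BF}. For $\Delta=1/4$ the proportion \eqref{eq:KMV} is $61/125$, just under one half.

We show that \eqref{eq:conv} cancels on average over $l$, by enough to permit every $\Delta<1/3$. We also show that three simultaneous simple zeros can be obtained from first and second moments alone, provided that $\Delta>(7/3)^{1/3}-1=0.3263\ldots$. The new range just passes this threshold.

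We now fix notation. Put $k=2\kappa$ and $e(x)=e^{2\pi ix}$, and write $f(z)=\sum_{n\ge1}\lambda_f(n)n^{(k-1)/2}e(nz)$ for $f\in H_k$. The harmonic weight is
\[
\omega_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}\langle f,f\rangle}=\frac{12\,\zeta(2)}{(k-1)L(1,\sym^2f)},
\qquad
\langle f,g\rangle=\int_{\Gamma\backslash\mathbb H}f\,\overline g\,y^{k-2}\,dx\,dy .
\]
For a real primitive character $\chi_i$ of conductor $q_i\ge1$ (the trivial character is allowed) set
\[
G_i(\alpha)=\Big(\frac{q_i}{2\pi}\Big)^{\alpha}\frac{\Gamma(\kappa+\alpha)}{\Gamma(\kappa)},\qquad
\Lambda_i(f,\alpha)=G_i(\alpha)L(\tfrac12+\alpha,f\otimes\chi_i).
\]
Then $\Lambda_i(f,\alpha)=\rho\,\Lambda_i(f,-\alpha)$ with root number $\rho=(-1)^\kappa\chi_i(-1)$. Given two such characters of the same parity, possibly equal, let $\psi=\chi_1\chi_2$, viewed modulo $N=q_1q_2$, and define
\begin{align*}
\cM(l;\alpha,\beta)&=\sum_{f\in H_k}\omega_f\lambda_f(l)\Lambda_1(f,\alpha)\Lambda_2(f,\beta),\\
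Z(l;\alpha,\beta)&=\frac{L(1+\alpha+\beta,\psi)}{\sqrt l}\sum_{ab=l}\frac{\chi_1(a)\chi_2(b)}{a^\alpha b^\beta}.
\end{align*}
Throughout, the characters are fixed, and implied constants may depend on them and on $\eps$.

\begin{theorem}\label{thm:main}
Fix $A\ge1$, and let $|\alpha|,|\beta|\le A/\log k$ with $\alpha\ne\pm\beta$. Define $\cE(l)$ by
\begin{equation}\label{eq:defE}
\cM(l;\alpha,\beta)=\sum_{\delta_1,\delta_2=\pm1}\rho^{(\delta_1-\delta_2)/2}\,G_1(\delta_1\alpha)G_2(\delta_2\beta)\,Z(l;\delta_1\alpha,\delta_2\beta)+\cE(l).
\end{equation}
Then for all large even $k$ and $1\le X\le k^{2/3}$,
\[
\sum_{l\le X}|\cE(l)|^2\ll_{A}Xk^{-2/3+\eps}.
\]
\end{theorem}

For $l$ of size $k^{2/3}$ this improves the termwise bound by a factor $k^{1/6}$ on average. Our application is the following.

\begin{theorem}\label{thm:zeros}
Let $r\in\{1,2,3\}$, and let $\chi_1,\dots,\chi_r$ be distinct real primitive characters of the same parity. As $k\to\infty$ through the weights for which their root number is $-1$,
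\[
\liminf\frac{\#\{f\in H_k:\ L'(\frac12,f\otimes\chi_i)\ne0\text{ for }1\le i\le r\}}{\#H_k}\ge p_r,
\]
where
\[
p_1=\frac{37}{64},\qquad p_2=\Big(\frac{47}{101}\Big)^2>0.216,\qquad p_3=\Big(\frac{\sqrt{370}-18}{46}\Big)^2>\frac1{1400}.
\]
\end{theorem}

The true proportion is expected to be $1$ for every $r$. That remains open, and our argument gives nothing for $r\ge4$.

The rest of the introduction reviews earlier work and records two corollaries. Section~\ref{sec:sums} contains the exponential sum estimate on which the paper depends. In Section~\ref{sec:main} we use holomorphic projection to write $\cE(l)$ as a convolution sum, and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:zeros} is proved in Section~\ref{sec:zeros}.

\subsection{Related Results}
An exact formula for the twisted second moment was found by Kuznetsov (see \cite[\S4]{BF}) and by Iwaniec and Sarnak \cite{IS}; see also Bykovskii \cite{By}. We need a version with two characters, and obtain it from the holomorphic projection of a product of two non-holomorphic Eisenstein series. This is the method by which Fedosova, Klinger-Logan and Radchenko \cite{FKR} proved convolution identities for divisor sums of even index, and the Mellin transform computation in Lemma~\ref{lem:kernel} follows theirs.

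For the trivial character, Hough \cite{Ho} bounded the error term by $l^{3/4}k^{-1/2+\eps}$. Balkanova and Frolenkov \cite{BF} improved this to $l^{1/2}k^{-1/2+\eps}$ by the Liouville--Green method, a simple form of which we also use. They deduced that $20\%$ of the central values are non-zero in each large weight divisible by $4$, after Luo \cite{Luo} had obtained a positive proportion. For root number $+1$ these results have been overtaken by $2$-adic arguments. Building on work of Jin, Xue \cite[Theorem~1.1]{Xue} proved that for fixed $\chi$ with $(-1)^\kappa\chi(-1)=1$,
\begin{equation}\label{eq:xue}
\#\{f\in H_k:\ L(\tfrac12,f\otimes\chi)=0\}\ll k^{1/2}.
\end{equation}
Those arguments use the algebraicity of central values and do not address derivatives. Non-vanishing of $L'(\frac12,f)$ in a single weight was studied by Liu \cite{Liu} and Jobrack \cite{Jo}. In the level aspect, Michel and VanderKam \cite{MV} proved simultaneous non-vanishing of three twists by means of a cubic moment.

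Proposition~\ref{prop:tri} combines van der Corput's inequality with a standard bilinear estimate. The same reduction from three functions to two is used for oscillatory integrals in \cite{CLTT,GGX}. The evaluation of the mollified main terms is modelled on \cite{KMV} and carried out with the Fourier integral device of \cite{Pol}. The passage from harmonic to natural density goes back to Kowalski and Michel \cite{KM}. Lemma~\ref{lem:cheb} is a multivariate Chebyshev inequality in the spirit of \cite{MO}.

\subsection{Corollaries and Examples}
Theorem~\ref{thm:main} is applied in the following form.

\begin{corollary}\label{cor:poly}
Let $M\le k^{1/3}$, and let $x_m,y_m\ll k^\eps$ for $m\le M$. Use the Hecke relations to write
\[
\sum_{m\le M}\frac{x_m\lambda_f(m)}{\sqrt m}\sum_{n\le M}\frac{y_n\lambda_f(n)}{\sqrt n}=\sum_{l\le M^2}r_l\lambda_f(l).
\]
Then, with $\alpha,\beta$ as in Theorem~\ref{thm:main}, we have $\sum_lr_l\,\cE(l)\ll Mk^{-1/3+\eps}$.
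\end{corollary}

The exponent $1/3$ is tied to the Weyl bound $L(\frac12,f)\ll k^{1/3+\eps}$ of Peng \cite{Pe}. Suppose that Corollary~\ref{cor:poly} held with some $\theta>1/3$ in place of $1/3$. Taking $M=k^\theta$ and $x_m=y_m=\lambda_f(m)$ for one form $f$, and dropping the other forms, would give $L(\frac12,f)\ll k^{(1-\theta)/2+\eps}$ whenever $\sum_{m\le M}\lambda_f(m)^2\gg M^{1-\eps}$.

\begin{corollary}\label{cor:all}
Let $\mathcal X$ be a finite set of real primitive characters. Let $k\to\infty$ in a residue class modulo $4$ for which exactly $r\in\{1,2,3\}$ of them have root number $-1$. Then for a proportion at least $p_r-o(1)$ of the $f\in H_k$, all the functions $L(s,f\otimes\chi)$, $\chi\in\mathcal X$, vanish at $s=1/2$ to order at most one.
\end{corollary}

For example, the $L$-function of $f$ over a fixed imaginary quadratic field has a simple central zero for at least $57\%$ of the forms of each large weight. Over a fixed imaginary biquadratic field it has a zero of order exactly two for at least $21\%$ of them. The case $\mathcal X=\{1,(\frac5\cdot),(\frac8\cdot)\}$ is \eqref{eq:example}.

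\section{Exponential sums along the lines $m+n=l$}\label{sec:sums}

The cancellation in \eqref{eq:conv} comes from the phase alone, so we allow arbitrary coefficients. Put $\theta(m,n)=\arctan\sqrt{m/n}$. The property of this function that we need is
\begin{equation}\label{eq:theta}
(\partial_m-\partial_n)\,\theta(m,n)=\frac1{2\sqrt{mn}} .
\end{equation}

\begin{proposition}\label{prop:tri}
Let $\nu\ge2$ and $1\le Y_1,Y_2\le C\nu^{2/3}$. Let $a(m)$ and $b(n)$ be bounded by $1$ and supported on $[Y_1,2Y_1)$ and $[Y_2,2Y_2)$, respectively. Then
\[
\sum_l\Big|\sum_{m+n=l}a(m)b(n)e^{\pm i\nu\theta(m,n)}\Big|^2\ll_C\min(Y_1,Y_2)\,(Y_1Y_2)^{1/2}\,\nu^{1/3}\log\nu .
\]
\end{proposition}

\begin{proof}
Since $\theta(n,m)=\pi/2-\theta(m,n)$, we may assume that $Y_1\le Y_2$. After a complex conjugation we may take the sign $+$. Denote the left-hand side by $\Sigma$ and put
\[
H=(Y_1Y_2)^{1/2}\nu^{-1/3}.
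\]
We must show that $\Sigma\ll Y_1^2Y_2H^{-1}\log\nu$. This is trivial if $H\le1$, so let $H>1$. Note that $H\ll Y_1^{1/2}$.

Cut the range of $m$ into $O(Y_1/H)$ intervals of length $H$, apply Cauchy's inequality to the sum over the intervals, and open the square. This gives
\begin{equation}\label{eq:vdc}
\Sigma\ll\frac{Y_1}{H}\Big(Y_1Y_2+\sum_{1\le h\le H}|B_h|\Big),\qquad
B_h=\sum_{m,n}a_h(m)b_h(n)e^{i\phi_h(m,n)} .
\end{equation}
Here $Y_1\le m<2Y_1-h$ and $Y_2+h\le n<2Y_2$, and $b_h(n)=b(n-h)\overline{b(n)}$. The coefficient $a_h(m)$ is $a(m+h)\overline{a(m)}$ if $m$ and $m+h$ lie in the same interval, and $0$ otherwise. By \eqref{eq:theta}, the phase is
\[
\phi_h(m,n)=\nu\theta(m+h,n-h)-\nu\theta(m,n)=\frac\nu2\int_0^h\frac{dt}{\sqrt{(m+t)(n-t)}} .
\]
Put $\mu=\frac18\nu h(Y_1Y_2)^{-3/2}=h/(8H^3)$. On the whole rectangle of summation,
\[
\mu/8\le\partial_m\partial_n\phi_h\le\mu,\qquad\partial_m\partial_n^2\phi_h<0 .
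\]
Thus for $0<|m-m'|\le1/\mu$, the derivative in $n$ of $\phi_h(m,n)-\phi_h(m',n)$ is monotonic, and its absolute value lies between $\mu|m-m'|/8$ and $1$. The Kusmin--Landau inequality \cite[Theorem~2.1]{GK} gives
\[
\sum_ne^{i\phi_h(m,n)-i\phi_h(m',n)}\ll\frac1{\mu|m-m'|}.
\]
Now cut the range of $m$ in $B_h$ into $O(1+\mu Y_1)$ intervals of length $1/\mu$, and apply Cauchy's inequality to the sums over these intervals and over $n$. We obtain
\[
|B_h|^2\ll(1+\mu Y_1)\,Y_2\cdot Y_1\Big(Y_2+\frac{\log\nu}{\mu}\Big)
\ll Y_1^2Y_2^2\Big(\frac1{Y_1}+\mu+\frac1{\mu Y_1Y_2}\Big)\log\nu .
\]
Summing over $h$ gives
\[
\sum_{1\le h\le H}|B_h|\ll Y_1Y_2\Big(\frac{H}{Y_1^{1/2}}+1+\frac{H^2}{(Y_1Y_2)^{1/2}}\Big)\log\nu\ll Y_1Y_2\log\nu,
\]
because $H^2\ll Y_1\le Y_2$. The claim follows from \eqref{eq:vdc}.
\end{proof}

\section{Proof of the main result}\label{sec:main}

In this section $k$ is large, $|\alpha|,|\beta|\le1/10$, and
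\[
u=\tfrac12(\alpha+\beta),\qquad v=\tfrac12(\alpha-\beta).
\]
We abbreviate $\Gamma(x+y)\Gamma(x-y)$ to $\Gamma(x\pm y)$. As in \cite{FKR}, for an integer $j\ge0$ we extend the Whittaker function $W_{j,w}$ to negative arguments by
\[
W_{j,w}(-t)=\frac{\Gamma(\frac12+w+j)}{\Gamma(\frac12+w-j)}\,W_{-j,w}(t),\qquad t>0 .
\]
By \cite[13.23.4, 13.23.5]{DLMF}, for $\re s>|\re w|-\frac12$ we have
\begin{align}
\int_0^\infty W_{j,w}(t)e^{-t/2}t^{s-1}dt&=\frac{\Gamma(s+\frac12\pm w)}{\Gamma(s+1-j)},\label{eq:mel1}\\
\int_0^\infty W_{j,w}(-t)e^{t/2}t^{s-1}dt&=\frac{\cos\pi(j-w)}{\pi}\,\Gamma(s+\tfrac12\pm w)\Gamma(j-s),\label{eq:mel2}
\end{align}
where \eqref{eq:mel2} also requires $\re s<j$. The kernel of our convolution sum is defined, for non-zero real $a,b$ with $a+b=1$, by
\[
\cK(a,b)=\frac1{\Gamma(\kappa)^2\sqrt{|ab|}}\int_0^\infty W_{0,v}(at)W_{\kappa,u}(bt)e^{-t/2}t^{\kappa-2}dt .
\]

\begin{lemma}\label{lem:kernel}
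The following hold uniformly in $\alpha$ and $\beta$.
\begin{enumerate}
\item If $ab<0$, then $\cK(a,b)\ll|ab|^{-1}\big(1+2\sqrt{|ab|}\big)^{2-\kappa}$.
\item There are numbers $c_\pm\ll k^{-1/2}$, depending only on $k,\alpha,\beta$, such that for $0<\theta<\pi/2$ with $\sin2\theta\ge1/k$,
\[
\cK(\sin^2\theta,\cos^2\theta)=\frac{c_+e^{i(k-1)\theta}+c_-e^{-i(k-1)\theta}}{(\sin2\theta)^{1/2}}+O\big((k\sin2\theta)^{-3/2}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $|\arg x|<2\pi$ define
\[
g(x)=\frac1{2\pi i}\int_{(1/4)}\mathcal G(s)x^{-s}ds,\qquad
\mathcal G(s)=\frac{\Gamma(s\pm v)\Gamma(\kappa-s\pm u)}{\Gamma(\kappa)^2}.
\]
Put $x=|a/b|$ and substitute $t=y/|b|$ in the definition of $\cK$. Since $a+b=1$, we get $\cK(a,b)=|b|^{-\kappa}I(x)$ with
\[
I(x)=\frac{x^{-1/2}}{\Gamma(\kappa)^2}\int_0^\infty W_{0,v}(\sigma_axy)e^{-\sigma_axy/2}\,W_{\kappa,u}(\sigma_by)e^{-\sigma_by/2}\,y^{\kappa-2}dy,
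\]
where $\sigma_a,\sigma_b$ are the signs of $a,b$. For fixed signs this integral converges for all $x>0$. By \eqref{eq:mel1} and \eqref{eq:mel2}, its Mellin transform on $\re s=1/4$ is $\pi^{-1}\mathcal G(s)$ multiplied by $\cos\pi s$ if $a,b>0$, by $\cos\pi v$ if $a<0$, and by $\cos\pi(\kappa-u)$ if $b<0$. Hence
\begin{equation}\label{eq:Kg}
\cK(a,b)=\frac{|b|^{-\kappa}}{\pi}\times
\begin{cases}
\frac12\big(g(xe^{i\pi})+g(xe^{-i\pi})\big),&a,b>0,\\
\cos(\pi v)\,g(x),&a<0,\\
(-1)^\kappa\cos(\pi u)\,g(x),&b<0.
\end{cases}
\end{equation}

The product $\Gamma(s+v)\Gamma(\kappa-s+u)$ is the Mellin transform of $\Gamma(\kappa+\alpha)t^v(1+t)^{-\kappa-\alpha}$. The other two gamma factors arise in the same way from $(-u,-v)$. So $g$ is a multiplicative convolution, and the substitution $t=\sqrt x\,e^r$ gives
\[
g(x)=\frac{\Gamma(\kappa\pm\alpha)}{\Gamma(\kappa)^2}\int_{\R}e^{2vr}\Big(\frac{1+\sqrt x\,e^{-r}}{1+\sqrt x\,e^{r}}\Big)^{\alpha}\frac{dr}{(1+x+2\sqrt x\cosh r)^{\kappa}} .
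\]
This holds for $|\arg x|<2\pi$ by analytic continuation. If $\sqrt x$ is positive or purely imaginary, the quotient in parentheses has modulus between $e^{-2|r|}$ and $e^{2|r|}$, and its argument is bounded. Therefore
\begin{equation}\label{eq:gbound}
g(x)\ll\int_\R e^{|r|}\,|1+x+2\sqrt x\cosh r|^{-\kappa}dr .
\end{equation}
If $ab<0$, then $|b|(1+x+2\sqrt x\cosh r)\ge1+2\sqrt{|ab|}\cosh r$. We bound two of the $\kappa$ factors below by $2\sqrt{|ab|}\cosh r$ and the others by $1+2\sqrt{|ab|}$, and (1) follows.

Now let $a=\sin^2\theta$ and $b=\cos^2\theta$, and put $y(\theta)=(\sin2\theta)^{1/2}\cK(a,b)$. At the points $xe^{\pm i\pi}$, the expression $1+x+2\sqrt x\cosh r$ becomes $b^{-1}(\cos2\theta\pm i\sin2\theta\cosh r)$. So \eqref{eq:Kg} and \eqref{eq:gbound} give
\begin{equation}\label{eq:bulk}
y(\theta)\ll\int_\R e^{|r|}(1+\sin^22\theta\,\sinh^2r)^{-\kappa/2}dr\ll k^{-1/2}\qquad(\pi/8\le\theta\le3\pi/8).
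\end{equation}

Next we find a differential equation for $y$. With $\vartheta=x\,d/dx$, the recurrence $((\kappa-s-1)^2-u^2)\mathcal G(s+1)=(s^2-v^2)\mathcal G(s)$ says that
\[
(\vartheta^2-v^2)g=x\big((\vartheta+\kappa)^2-u^2\big)g .
\]
Evaluate this at the two points $e^{\pm i\pi}a/b$, where $\vartheta=ab\,d/da=\frac14\sin2\theta\,d/d\theta$, and use \eqref{eq:Kg}. The result is
\[
\vartheta^2\cK+\big(\kappa(\kappa-1)ab-v^2b-u^2a\big)\cK=0 .
\]
In terms of $y$ and $\nu=k-1$, this reads
\[
y''+(\nu^2+Q)y=0,\qquad Q(\theta)=\frac{\frac14-4v^2}{\sin^2\theta}+\frac{\frac14-4u^2}{\cos^2\theta}\ll\frac1{\sin^22\theta}.
\]
By \eqref{eq:bulk} we have $y''\ll k^{3/2}$ near $\pi/4$. Taylor's formula with step $1/k$ then gives $y'(\pi/4)\ll k^{1/2}$. Define $c_\pm(\theta)=\frac12e^{\mp i\nu\theta}\big(y\pm y'/(i\nu)\big)$. Then
\[
y=c_+(\theta)e^{i\nu\theta}+c_-(\theta)e^{-i\nu\theta},\qquad
|c_\pm'(\theta)|=\frac{|Qy|}{2\nu},\qquad c_\pm(\pi/4)\ll k^{-1/2}.
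\]
The integral of $|Q|/\nu$ between $\pi/4$ and $\theta$ is $O(1/(k\sin2\theta))$. Hence Gronwall's inequality gives $c_\pm(\theta)=c_\pm(\pi/4)+O(k^{-3/2}/\sin2\theta)$ for $\sin2\theta\ge1/k$. This proves (2).
\end{proof}

We turn to Eisenstein series. For an even function $\varphi$ on $(\Z/N\Z)^2$ and an integer $j\ge0$ let
\[
E_j(z,w;\varphi)=\frac{\Gamma(\frac12+w+j)}{2\pi^{1/2+w}}\sum_{(c,d)\ne(0,0)}\varphi(c,d)\,\frac{y^{1/2+w}}{|cz+d|^{1+2w}}\Big(\frac{|cz+d|}{cz+d}\Big)^{2j}.
\]
For $\gamma\in\Gamma$ with bottom row $(c,d)$ we have
\[
E_j(\gamma z,w;\varphi)=\Big(\frac{cz+d}{|cz+d|}\Big)^{2j}E_j(z,w;\varphi^\gamma),\qquad\varphi^\gamma(\mathbf x)=\varphi(\mathbf x\gamma^{-1}).
\]
Poisson summation in $d$ gives the usual Fourier expansion, which continues the series meromorphically in $w$:
\begin{equation}\label{eq:fourier}
\begin{split}
E_j(z,w;\varphi)={}&\sum_\pm A_\pm(w;\varphi)\,\Gamma(\tfrac12+j\pm w)\,y^{1/2\pm w}\\
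&+(-1)^j\sum_{n\ne0}\frac{B(n,w;\varphi)}{\sqrt{|n|}}\,W_{j,w}\Big(\frac{4\pi ny}N\Big)e\Big(\frac{nx}N\Big).
\end{split}
\end{equation}
(In the first line each term has a single gamma factor.) With $\hat\varphi(c,m)=N^{-1}\sum_{d\bmod N}\varphi(c,d)e(md/N)$, the coefficients are
\begin{gather*}
A_+=\pi^{-1/2-w}\sum_{d\ge1}\frac{\varphi(0,d)}{d^{1+2w}},\qquad
A_-=\frac{\pi^{1/2-w}\,2^{1-2w}\,\Gamma(2w)}{\Gamma(\frac12+w)\Gamma(\frac12-w)}\sum_{c\ge1}\frac{\hat\varphi(c,0)}{c^{2w}},\\
B(n,w;\varphi)=N^{1/2-w}\sum_{cm=n,\ c>0}\hat\varphi(c,m)\Big(\frac{|m|}c\Big)^w .
\end{gather*}
None of these depends on $j$. They are holomorphic for $0<|w|<1/4$, and there
\begin{equation}\label{eq:Bbound}
B(n,w;\varphi)\ll\tau(|n|)\,|n|^{|\re w|}.
\end{equation}

The last ingredient is the following form of \cite[Proposition IV.5.1]{GZ}.

\begin{lemma}[Holomorphic projection]\label{lem:proj}
Let $\Phi(z)=\sum_{l\in\Z}a_l(y)e(lx)$ be smooth and modular of weight $k>2$ for $\Gamma$, with $\Phi(z)=O(y^{-\eps})$ as $y\to\infty$. Then the $l$-th Fourier coefficient of the cusp form $\sum_{f\in H_k}\langle\Phi,f\rangle f/\langle f,f\rangle$ is
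\[
\frac{(4\pi l)^{k-1}}{\Gamma(k-1)}\int_0^\infty a_l(y)e^{-2\pi ly}y^{k-2}dy .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For now we only assume that $|\alpha|,|\beta|\le1/10$ and $uv\ne0$. Let
\[
\varphi_1(c,d)=\mathbf 1_{q_2\mid c}\,\chi_1(c/q_2)\chi_2(d),\qquad\varphi_2(c,d)=\mathbf 1_{N\mid c}\,\psi(d).
\]
Both functions are even, since $\psi(-1)=1$. A matrix in $\Gamma_0(N)$ with lower right entry $d$ multiplies each of them by $\psi(d)=\pm1$. Therefore
\[
\Phi(z)=y^{-\kappa}\sum_{\gamma\in\Gamma_0(N)\backslash\Gamma}E_0(z,v;\varphi_1^\gamma)\,E_\kappa(z,u;\varphi_2^\gamma)
\]
is well defined and has weight $k$ for $\Gamma$. It is $O(y^{2-\kappa})$ at the cusp.

\emph{The inner products.} The series $E_0(z,v;\varphi_1)$ has period $1$. By the formula for $B$, its $n$-th Fourier coefficient for $n>0$ is
\[
C_0\,\frac{\eta(n)}{\sqrt n}\,W_{0,v}(4\pi ny),\qquad
\eta(n)=\sum_{ab=n}\chi_1(a)\chi_2(b)\Big(\frac ba\Big)^v,\qquad C_0=\frac{\mathfrak g(\chi_2)}{q_2^{1+2v}},
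\]
where $\mathfrak g(\chi_2)$ is the Gauss sum. The series $E_\kappa(z,u;\varphi_2)$ is $\pi^{-1/2-u}\Gamma(\frac12+u+\kappa)L(1+2u,\psi)$ times the standard Eisenstein series for $\Gamma_0(N)$ at $\infty$ with character $\psi$. We unfold it for large $\re u$, and use \eqref{eq:mel1} together with
\[
L(1+2u,\psi)\sum_{n\ge1}\frac{\eta(n)\lambda_f(n)}{n^{1/2+u}}=L(\tfrac12+\alpha,f\otimes\chi_1)L(\tfrac12+\beta,f\otimes\chi_2).
\]
After analytic continuation we find
\[
\langle\Phi,f\rangle=C_1\frac{\Gamma(\kappa)^2}{(4\pi)^\kappa}\Lambda_1(f,\alpha)\Lambda_2(f,\beta),\qquad C_1=2C_0q_1^{-\alpha}q_2^{-\beta}.
\]
Note that $|C_1|\asymp1$ and that $C_1$ is independent of $k$. Let $y^{-\kappa}b_l(y)$ be the $l$-th Fourier coefficient of $\Phi$. Then Lemma~\ref{lem:proj} gives
\begin{equation}\label{eq:Mint}
\cM(l;\alpha,\beta)=\frac{4\pi\sqrt l}{C_1\Gamma(\kappa)^2}\int_0^\infty b_l\Big(\frac t{4\pi l}\Big)e^{-t/2}t^{\kappa-2}dt .
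\end{equation}
By \eqref{eq:fourier}, $b_l$ is a sum over $m+n=Nl$, where $m$ indexes the expansion of $E_0$ and $n$ that of $E_\kappa$. We may integrate term by term, since $W_{j,w}(t)\ll_j|t|^{1/4}e^{-|t|/4}$ for $|w|\le1/10$.

\emph{The terms with $mn\ne0$.} These contribute
\[
\cE^*(l)=\frac{4\pi(-1)^\kappa}{C_1N\sqrt l}\sum_\gamma\sum_{\substack{m+n=Nl\\mn\ne0}}B(m,v;\varphi_1^\gamma)B(n,u;\varphi_2^\gamma)\,\cK\Big(\frac m{Nl},\frac n{Nl}\Big).
\]
Let $l\le k$. If $\min(m,n)=-j<0$, then $|mn|/(Nl)^2\ge j/(Nk)$. By Lemma~\ref{lem:kernel}(1) and \eqref{eq:Bbound}, all such terms together are
\[
\ll k^{O(1)}\sum_{j\ge1}\Big(1+2\sqrt{j/(Nk)}\Big)^{2-\kappa}\ll k^{-10}.
\]
If $m,n>0$, we apply Lemma~\ref{lem:kernel}(2) with $\theta=\theta(m,n)$, for which $\sin2\theta=2\sqrt{mn}/(Nl)\gg k^{-1/2}$. When $|\re\alpha|,|\re\beta|\le A/\log k$, this gives
\begin{equation}\label{eq:Estar}
\cE^*(l)=\frac1{\sqrt k}\sum_{\gamma,\pm}\ \sum_{\substack{m+n=Nl\\m,n>0}}\frac{a_{\gamma,\pm}(m)\,b_\gamma(n)}{(mn)^{1/4}}\,e^{\pm i(k-1)\theta(m,n)}+O(k^{-1+\eps}).
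\end{equation}
Here the coefficients do not depend on $l$, and $a_{\gamma,\pm}(m)\ll\tau(m)$, $b_\gamma(n)\ll\tau(n)$ for $m,n\le Nk$. To bound the error we used $l\,k^{-3/2}\sum_{m+n=Nl}(mn)^{-3/4}\ll l^{1/2}k^{-3/2}$.

\emph{The terms with $mn=0$.} We evaluate these by \eqref{eq:mel1}. The gamma factors in the constant terms of \eqref{eq:fourier} cancel the denominator of \eqref{eq:mel1}. So the two terms with $n=0$ depend on $\kappa$ only through $\Gamma(\kappa+u\pm v)/\Gamma(\kappa)^2$ and $\Gamma(\kappa-u\pm v)/\Gamma(\kappa)^2$. The two terms with $m=0$ depend on $\kappa$ only through $(-1)^\kappa\Gamma(\kappa+v\pm u)/\Gamma(\kappa)^2$ and $(-1)^\kappa\Gamma(\kappa-v\pm u)/\Gamma(\kappa)^2$. Consequently
\begin{equation}\label{eq:shape}
\cM(l;\alpha,\beta)=\sum_{\delta_1,\delta_2=\pm1}c_{\delta_1,\delta_2}(l;\alpha,\beta)\,G_1(\delta_1\alpha)G_2(\delta_2\beta)+\cE^*(l),
\end{equation}
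where the $c_{\delta_1,\delta_2}$ are meromorphic in $(\alpha,\beta)$ and depend on $\kappa$ only through its parity.

The coefficient $c_{1,1}$ comes from $A_+(u;\varphi_2^\gamma)$. This equals $\pi^{-1/2-u}L(1+2u,\psi)$ for $\gamma=1$ and vanishes on the other cosets. Inserting it in \eqref{eq:Mint} gives
\[
c_{1,1}(l;\alpha,\beta)=L(1+2u,\psi)\,\eta(l)\,l^{-1/2-u}=Z(l;\alpha,\beta).
\]
The other three coefficients follow by symmetry. Fix $l$ and non-zero purely imaginary $\alpha\ne\pm\beta$, and let $\kappa\to\infty$ with fixed parity. Then $\cE^*(l)\to0$ by \eqref{eq:Estar}, and $G_i(\alpha)=(q_i\kappa/2\pi)^\alpha+o(1)$. The four exponents $\delta_1\alpha+\delta_2\beta$ are distinct and purely imaginary, so no non-trivial linear combination of the sequences $\kappa^{\delta_1\alpha+\delta_2\beta}$ tends to zero. We may therefore compare coefficients in the functional equations
\[
\cM(l;\alpha,\beta)=\rho\,\cM(l;-\alpha,\beta)=\rho\,\cM(l;\alpha,-\beta)=\cM(l;-\alpha,-\beta).
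\]
This yields $c_{\delta_1,\delta_2}(l;\alpha,\beta)=\rho^{(\delta_1-\delta_2)/2}Z(l;\delta_1\alpha,\delta_2\beta)$, and by analytic continuation the identity holds for all $\alpha,\beta$. Comparing \eqref{eq:shape} with \eqref{eq:defE}, we see that $\cE=\cE^*$.

\emph{The mean square.} Let $l\le X\le k^{2/3}$, so that $m,n\le NX$ in \eqref{eq:Estar}. Split the sum into $O(\log^2k)$ dyadic boxes $[Y_1,2Y_1)\times[Y_2,2Y_2)$. By Proposition~\ref{prop:tri} with $\nu=k-1$, each box contributes to $\sum_{l\le X}|\cE(l)|^2$ at most
\[
\ll k^{-1+\eps}(Y_1Y_2)^{-1/2}\cdot\min(Y_1,Y_2)(Y_1Y_2)^{1/2}k^{1/3}\ll Xk^{-2/3+\eps}.
\]
The error term in \eqref{eq:Estar} contributes less, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
We have $r_l=l^{-1/2}\sum_dd^{-1}\sum_{ab=l}x_{da}y_{db}\ll k^\eps l^{-1/2}$. Hence $\sum_l|r_l|^2\ll k^\eps$, and we apply Cauchy's inequality and Theorem~\ref{thm:main} with $X=M^2$.
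\end{proof}

\section{Proof of Theorem~\ref{thm:zeros}}\label{sec:zeros}

From now on $\rho=-1$ and $\cL=\log k$. We use Deligne's bound $|\lambda_f(p)|\le2$ freely. Petersson's formula and the inequality $|J_{k-1}(x)|\le(x/2)^{k-1}/\Gamma(k)$ give
\begin{equation}\label{eq:pet}
\sum_{f\in H_k}\omega_f\lambda_f(m)\lambda_f(n)=\mathbf 1_{m=n}+O(k^{-10})\qquad(mn\le k^{7/4}).
\end{equation}

\begin{lemma}\label{lem:first}
For $l\le k^{1/2}$ and $\alpha\ll1/\cL$,
\[
\sum_{f\in H_k}\omega_f\lambda_f(l)\Lambda_i(f,\alpha)=\frac{\chi_i(l)}{\sqrt l}\big(G_i(\alpha)l^{-\alpha}-G_i(-\alpha)l^{\alpha}\big)+O(k^{-5}).
\]
\end{lemma}

\begin{proof}
Hecke's integral gives $\Lambda_i(f,\alpha)=\sum_n\chi_i(n)\lambda_f(n)n^{-1/2}(\Omega_\alpha(n)-\Omega_{-\alpha}(n))$, where
\[
\Omega_\alpha(n)=\Big(\frac{q_i}{2\pi n}\Big)^\alpha\frac1{\Gamma(\kappa)}\int_{2\pi n/q_i}^\infty e^{-t}t^{\kappa+\alpha-1}dt .
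\]
The terms with $n>k^{5/4}$ are negligible, and \eqref{eq:pet} applies to the rest. Finally, $\Omega_\alpha(l)=G_i(\alpha)l^{-\alpha}+O(k^{-10})$.
\end{proof}

It is convenient to compute main terms in a random model. Let the $\lambda(p)$ be independent with the Sato--Tate distribution on $[-2,2]$, and define $\lambda(n)$ by the Hecke relations, so that $\E\,\lambda(m)\lambda(n)=\mathbf 1_{m=n}$. A polynomial in the $\lambda(p)$ can be written uniquely as $R=\sum r_l\lambda(l)$, and we put $R(f)=\sum r_l\lambda_f(l)$. Let
\[
L_{p,i}(\alpha)=\big(1-\chi_i(p)\lambda(p)p^{-1/2-\alpha}+\chi_i(p)^2p^{-1-2\alpha}\big)^{-1}.
\]
If $S$ is a finite set containing the primes that occur in $R$, then the Hecke relations give
\begin{align*}
T_1(R;\alpha)&:=\sum_l\frac{r_l\chi_1(l)}{l^{1/2+\alpha}}=\E\Big[R\prod_{p\in S}L_{p,1}(\alpha)\Big],\\
T_{12}(R;\alpha,\beta)&:=\sum_lr_lZ(l;\alpha,\beta)\\
&\phantom{:}=L(1+\alpha+\beta,\psi)\,\E\Big[R\prod_{p\in S}\Big(1-\frac{\psi(p)}{p^{1+\alpha+\beta}}\Big)L_{p,1}(\alpha)L_{p,2}(\beta)\Big].
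\end{align*}

Fix $P$ larger than all the conductors. Fix a polynomial $U$ in the $\lambda(p)$, $p\le P$, with $U\ge0$ and $\E U=1$; it will be used to remove the harmonic weights. Fix also $0<\Delta<1/3$ and a real function $F\in C_c^\infty(\R)$ that vanishes on $[\Delta,\infty)$, and assume that $J=F(0)-F'(0)\ne0$. Our mollifiers are
\[
M_i=\frac1{c_P}\prod_{p\le P}L_{p,i}(0)^{-1}\sum_{\substack{m\ge1\\p\mid m\Rightarrow p>P}}\frac{\mu(m)\chi_i(m)\lambda(m)}{\sqrt m\,\prod_{p\mid m}(1+1/p)}\,F\Big(\frac{\log m}{\cL}\Big),
\]
where $c_P=\prod_{p\le P}(1-1/p)^{-1}\prod_{p>P}(1-p^{-2})^{-1}$. Define the real numbers
\[
X_i(f)=\frac{L'(\frac12,f\otimes\chi_i)\,M_i(f)}{2J},\qquad V=\frac1{3J^2}\int_0^\infty F''(x)^2dx .
\]

\begin{proposition}\label{prop:moll}
As $k\to\infty$,
\[
\sum_{f\in H_k}\omega_fU(f)X_i(f)\to1,\qquad\sum_{f\in H_k}\omega_fU(f)X_i(f)X_j(f)\to1+V\,\mathbf 1_{i=j}.
\]
\end{proposition}

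\begin{proof}
To ease notation we treat the pair $\chi_1,\chi_2$, and allow $\chi_1=\chi_2$. Write $\alpha=a/\cL$ and $\beta=b/\cL$ with $|a|=1$ and $|b|=2$. Then $G_1(\alpha)=e^a+o(1)$, $G_2(\beta)=e^b+o(1)$ and $|\alpha\pm\beta|\ge1/\cL$. The polynomials $UM_1$ and $M_2$ have length $O(k^\Delta)$, and their $m$-th coefficients are $O(k^\eps m^{-1/2})$. So Lemma~\ref{lem:first} and Corollary~\ref{cor:poly} give
\begin{equation}\label{eq:m1}
\sum_f\omega_f(UM_1)(f)\Lambda_1(f,\alpha)=\sum_{\delta=\pm1}\delta\,G_1(\delta\alpha)T_1(UM_1;\delta\alpha)+O(k^{-1})
\end{equation}
and
\begin{multline}\label{eq:m2}
\sum_f\omega_f(UM_1M_2)(f)\Lambda_1(f,\alpha)\Lambda_2(f,\beta)\\
=\sum_{\delta_1,\delta_2=\pm1}\delta_1\delta_2\,G_1(\delta_1\alpha)G_2(\delta_2\beta)\,T_{12}(UM_1M_2;\delta_1\alpha,\delta_2\beta)+O(k^{\Delta-1/3+\eps}).
\end{multline}

By Fourier inversion, $F(x)=\int_\R\tilde F(\xi)e^{-\sigma x}d\xi$, where $\sigma=10+i\xi$ and $\tilde F$ is a Schwartz function. Insert this in $M_1$, and its analogue with $\sigma'=10+i\xi'$ in $M_2$. Put $s=\sigma/\cL$ and $w=\sigma'/\cL$. The resulting sums converge absolutely and factor as Euler products. In $T_1$ the factor at $p>P$ is $1-p^{-1-\alpha-s}/(1+1/p)$. In $T_{12}/L(1+\alpha+\beta,\psi)$ it is
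\[
1+z_1z_2-(z_1+z_2)(x_1+x_2)+z_1z_2(x_1^2+x_1x_2+x_2^2),
\]
where
\[
x_1=\frac{\chi_1(p)}{p^{1/2+\alpha}},\quad x_2=\frac{\chi_2(p)}{p^{1/2+\beta}},\quad z_1=\frac{\chi_1(p)p^{-1/2-s}}{1+1/p},\quad z_2=\frac{\chi_2(p)p^{-1/2-w}}{1+1/p}.
\]
Extracting the terms of order $1/p$, we obtain
\[
T_1(UM_1;\alpha)=\int_\R\frac{\tilde F(\xi)\,\cA_1(\alpha,s)}{\zeta(1+\alpha+s)}\,d\xi
\]
and
\begin{multline*}
T_{12}(UM_1M_2;\alpha,\beta)=\iint_{\R^2}\tilde F(\xi)\tilde F(\xi')\,\cA_2(\alpha,\beta,s,w)\\
\times\frac{L(1+\alpha+\beta,\psi)\,L(1+s+w,\psi)}{\zeta(1+\alpha+s)\,\zeta(1+\beta+w)\,L(1+\alpha+w,\psi)\,L(1+\beta+s,\psi)}\,d\xi\,d\xi'.
\end{multline*}
The functions $\cA_1$ and $\cA_2$ are holomorphic and bounded when the real parts of their variables are at most $1/10$ in absolute value.

We claim that both equal $1$ at the origin. There the local factor of $M_i$ multiplied by $L_{p,i}(0)$ is the constant $1$ for $p\le P$, and the constant $(1+1/p)^{-1}$ for $p>P$. The local factors of the four $L(\cdot,\psi)$ cancel, and each zeta function accounts for a factor $(1-1/p)^{-1}$. The product of all these numbers is $c_P$ for $\cA_1$ and $c_P^2$ for $\cA_2$. This cancels the normalization of the $M_i$ and leaves $\E U=1$, as claimed.

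Each zeta or $L$-factor above, and its reciprocal, is $O(\cL)$. Hence we may restrict the integrals to $|\xi|,|\xi'|\le\cL^{1/2}$. In that range we replace every factor by its leading term at the origin, with relative error $O(\cL^{-1/2})$, and then restore the tails. Since $\int\tilde F(\xi)(a+\sigma)d\xi=aF(0)-F'(0)$, we get
\begin{equation}\label{eq:T1}
\cL\,T_1(UM_1;\alpha)=aF(0)-F'(0)+o(1).
\end{equation}
If $\chi_1\ne\chi_2$, then $\psi$ is non-principal, and the four non-zero values $L(1,\psi)$ cancel. Thus
\begin{equation}\label{eq:Tmixed}
\cL^2\,T_{12}=\big(aF(0)-F'(0)\big)\big(bF(0)-F'(0)\big)+o(1).
\end{equation}
If $\chi_1=\chi_2$, then $\psi$ is principal, and the four residues cancel. Writing $(\sigma+\sigma')^{-1}=\int_0^\infty e^{-(\sigma+\sigma')x}dx$, we find
\begin{equation}\label{eq:Tdiag}
\cL^2\,T_{12}=\frac1{a+b}\int_0^\infty\big(F''-(a+b)F'+abF\big)^2dx+o(1).
\end{equation}

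These estimates are uniform on the two circles. As $L(\frac12,f\otimes\chi_1)=0$, we have
\[
L'(\tfrac12,f\otimes\chi_1)=\frac{\cL}{2\pi i}\oint_{|a|=1}\Lambda_1(f,a/\cL)\,\frac{da}{a^2},
\]
and similarly for $\chi_2$. It remains to extract the coefficient of $a$ from \eqref{eq:m1} and that of $ab$ from \eqref{eq:m2}. By \eqref{eq:T1}, the first moment tends to $2J$. By \eqref{eq:Tmixed}, the mixed second moment tends to $4J^2$.

For $\chi_1=\chi_2$, put $t=a+b$. By \eqref{eq:Tdiag}, the two terms of \eqref{eq:m2} with $\delta_1=\delta_2$, multiplied by $\cL^2$, tend to
\[
h(a,b)=\frac{2\sinh t}{t}\int_0^\infty\big((F''+abF)^2+t^2F'^2\big)dx+2\cosh t\,\big(F'(0)^2+abF(0)^2\big).
\]
The other two tend to $-h(a,-b)$. Since $\int_0^\infty(FF''+F'^2)dx=-F(0)F'(0)$, the coefficient of $ab$ in $h(a,b)$ is $2J^2+\frac23\int_0^\infty F''^2dx$. Hence the second moment tends to $4J^2(1+V)$.
\end{proof}

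Proposition~\ref{prop:moll} says that the $X_i$ are asymptotically uncorrelated. The next lemma uses this to do better than a union bound, which would give nothing for $r=3$.

\begin{lemma}\label{lem:cheb}
On each member of a sequence of probability spaces, let $X_1,\dots,X_r$ be real random variables. Suppose that $\E X_i\to1$ and $\E X_iX_j\to1+V\mathbf 1_{i=j}$. Put $a=(r-1)^2V/r$ and $b=1+V/r$. If $a<1$, then
\[
\liminf\mathbb P(X_1\cdots X_r\ne0)\ge\Big(\frac{\sqrt{b-a}-\sqrt{a(b-1)}}{b}\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $S=(X_1+\dots+X_r)/r$, and let $\mathcal Z$ be the event that some $X_i$ vanishes. Then $\E S\to1$, $\E S^2\to b$ and $\E\sum_i(X_i-S)^2\to(r-1)V$. On $\mathcal Z$ one of the numbers $X_i-S$ equals $-S$, and the other $r-1$ add up to $S$. Hence
\[
S^2\le\frac{r-1}{r}\sum_i(X_i-S)^2\qquad\text{on }\mathcal Z .
\]
Pass to a subsequence along which $1-\mathbb P(\mathcal Z)$ tends to its lower limit $p$ and $\E[S^2\mathbf 1_{\mathcal Z}]$ tends to a limit $t$. Then $t\le a$. Cauchy's inequality on $\mathcal Z$ and on its complement gives
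\[
1\le\sqrt{(1-p)t}+\sqrt{p(b-t)} .
\]
Write $p=\sin^2\phi$ and $t=b\cos^2\phi'$ with $\phi,\phi'\in[0,\pi/2]$. The inequality becomes $\cos(\phi'-\phi)\ge b^{-1/2}$. Therefore $\phi\ge\arccos\sqrt{a/b}-\arccos\sqrt{1/b}>0$, and the claim follows on taking sines.
\end{proof}

To remove the harmonic weights, put $D_f=L(1,\sym^2f)/\zeta(2)$, so that $\omega_fD_f=12/(k-1)$. We need two known limits as $k\to\infty$, the first for fixed $n$:
\begin{equation}\label{eq:known}
\sum_{f\in H_k}\omega_fD_f\lambda_f(n)\to\frac{\mathbf 1_{n\text{ is a square}}}{\sqrt n},\qquad
\sum_{f\in H_k}\omega_fD_f^2\to\zeta(2).
\end{equation}
The first follows from the Eichler--Selberg trace formula, see \cite{Se}. The second is the second moment case of the formula of Lau and Wu for the moments of $L(1,\sym^2f)$ in a single weight \cite[\S6]{LW}.

\begin{lemma}\label{lem:weights}
For every $\eps>0$ there is a polynomial $U\ge0$ in finitely many $\lambda(p)$, with $\E U=1$, such that $\limsup_{k}\sum_{f\in H_k}\omega_f(D_f-U(f))^2\le\eps^2$.
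\end{lemma}

\begin{proof}
The series $D=\sum_n\lambda(n^2)/n$ converges in $L^2$ of the random model, with $\E D=1$ and $\E D^2=\zeta(2)$. By \eqref{eq:pet} and \eqref{eq:known}, the sum in the lemma tends to $\E(D-U)^2$ for each fixed $U$. Now $D$ is the $L^2$ limit of its partial Euler products, which are positive continuous functions of finitely many $\lambda(p)$ with mean $1$. It suffices to approximate one of them uniformly by a polynomial and rescale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Integration by parts gives $J=\int_0^\infty(1+x)F''(x)\,dx$. Choose $\Delta<1/3$ and $F$ so that $F''$ is close in $L^2(0,\infty)$ to $(1+x)\mathbf 1_{[0,1/3]}(x)$. Then $V$ is as close as we wish to
\[
\Big(3\int_0^{1/3}(1+x)^2dx\Big)^{-1}=\frac1{(4/3)^3-1}=\frac{27}{37}.
\]
For $V=27/37$ and $r=1,2,3$, the pair $(a,b)$ of Lemma~\ref{lem:cheb} is
\[
\Big(0,\frac{64}{37}\Big),\qquad\Big(\frac{27}{74},\frac{101}{74}\Big),\qquad\Big(\frac{36}{37},\frac{46}{37}\Big).
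\]
In each case $a<1$, and the lower bound of the lemma is $p_r$. Given $\eps>0$, we fix $F$ for which that bound exceeds $p_r-\eps$. We then take $U$ from Lemma~\ref{lem:weights}, and $P$ large enough for $U$.

Let $\mathcal S_k$ be the set of forms counted in the theorem. It contains every $f$ with $X_1(f)\cdots X_r(f)\ne0$. The weights $\omega_fU(f)$ are non-negative, and their sum tends to $1$ by \eqref{eq:pet}. So Proposition~\ref{prop:moll} and Lemma~\ref{lem:cheb} give
\[
\liminf\sum_{f\in\mathcal S_k}\omega_fU(f)\ge p_r-\eps .
\]
Since $\#H_k=k/12+O(1)$, Cauchy's inequality and Lemma~\ref{lem:weights} now give
\[
\liminf\frac{\#\mathcal S_k}{\#H_k}=\liminf\sum_{f\in\mathcal S_k}\omega_fD_f\ge p_r-2\eps .
\]
As $\eps$ is arbitrary, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The characters with root number $-1$ all have the same parity, so Theorem~\ref{thm:zeros} applies to them. By \eqref{eq:xue}, the remaining characters exclude only $O(k^{1/2})$ forms.
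\end{proof}

\end{document}
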